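\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\qed}{\hfill $\Box$ \bigbreak}
\newenvironment{proof}{\noindent {\bf Proof.}}{\qed}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{{\bf Short Proofs of the Tradeoffs between Advice\\ and Election Time in Anonymous Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To elect a leader in an anonymous network, every node has to output the port numbers of a simple path from itself to one common node. Dieudonn\'e and Pelc studied how much advice, identical for all nodes, is needed to do this deterministically in a given time. Let $n$ be the size of the network, $D$ its diameter, and $\phi$ its election index, i.e., the least time in which election is possible given a map. They proved that advice for time $\phi$ has size linear in $n$ up to polylogarithmic factors, and they found the order of its size for the times $D+\phi+c$, $D+c\phi$, $D+\phi^c$ and $D+c^\phi$.

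We give short, self-contained proofs of these results, and obtain sharper bounds along the way. For time $\phi$, the upper bound $O(n\log n)$ follows by evaluating one polynomial per round, and we prove the lower bound $\Omega(n+(n\log n)/\phi)$, which is tight for constant $\phi$. For time $D+f(\phi)$, one argument about repetitions in words gives the exact number of advice strings needed for networks of election index at most $\alpha$: it is the number of terms of the sequence $1,f(1),f(f(1)),\dots$ that do not exceed $\alpha$. The four known bounds are special cases. Another special case answers a question of Dieudonn\'e and Pelc: for time $D+\phi$, the size of advice cannot be bounded in terms of $\phi$.
\end{abstract}

\section{Introduction}

{\bf Background.}
In leader election \cite{LL}, the nodes of a network have to single out one of themselves. When they have no identifiers, they can only exploit asymmetries of the network. It takes time to see these asymmetries, and it takes some initial knowledge to decide that enough has been seen. Dieudonn\'e and Pelc \cite{DP} established tradeoffs between these two resources. Their bounds are easy to state, but the proofs are long. The purpose of this paper is to derive the same tradeoffs by short arguments.

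\noindent
{\bf Model and Problem Description.}
We work in the model of \cite{DP}. A {\em graph} is simple, undirected and connected, and has $n\geq 3$ unlabeled nodes. Its diameter is denoted by $D$. The edges at a node of degree $d$ carry the {\em port numbers} $0,\dots,d-1$ at this node. A path with $k$ edges is coded by $(p_1,q_1,\dots,p_k,q_k)$, where $p_i$ and $q_i$ are the ports at the beginning and at the end of its $i$th edge. Election is accomplished when every node has output the code of a simple path starting at this node, and all these paths have the same last node, the {\em leader}.

Algorithms are deterministic and run in the ${\cal LOCAL}$ model \cite{Pe}: rounds are synchronous, and neither messages nor local computations are restricted. A node may go on relaying messages after giving its output. The {\em time} is the number of rounds until the last output. At the start, a node knows its degree and a binary string called the {\em advice}. This string is chosen by an oracle that sees the whole graph, and it is the same for all nodes. Its length is the {\em size of advice}.

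Let $v$ be a node of degree $d$. Let $v_j$ be the neighbor behind its port $j$, and let $q_j$ be the port of the edge $\{v,v_j\}$ at $v_j$. The {\em view} of $v$ at depth $t$ (the augmented truncated view of \cite{DP}, cf.\ \cite{YK}) is defined by
\begin{equation}\label{eq:view}
\cB^0(v)=d,\qquad \cB^{t+1}(v)=\big((q_0,\cB^t(v_0)),\dots,(q_{d-1},\cB^t(v_{d-1}))\big).
\end{equation}
A node can learn $\cB^t(v)$ in $t$ rounds, and everything it does up to this time is determined by $\cB^t(v)$ and the advice. A graph is {\em feasible} if, at some depth, its nodes have pairwise distinct views. The least such depth is its {\em election index} $\phi$. The problem is to find the smallest size of advice that allows election within a prescribed time.

\noindent
{\bf Our results.}
We give new proofs of the following statements, which are the main results of \cite{DP}.
\begin{enumerate}
\item[(A)] Advice of size $O(n\log n)$ suffices for election in time $\phi$. Advice of size $\Omega(n\log\log n)$ is necessary for $\phi=1$, and advice of size $\Omega(n(\log\log n)^2/\log n)$ is necessary for $\phi>1$.
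\item[(B)] Let $c>1$ be an integer constant. For graphs with $\phi\leq\alpha$ and for the times $D+\phi+c$, $D+c\phi$, $D+\phi^c$ and $D+c^\phi$, the optimal size of advice is, respectively, $\Theta(\log\alpha)$, $\Theta(\log\log\alpha)$, $\Theta(\log\log\log\alpha)$ and $\Theta(\log(\log^*\alpha))$.\footnote{For $\phi=1$, the third time has to be read as $D+2$. The advice $\lfloor\log\log\phi\rfloor$ used in \cite{DP} is undefined in this case, and the remark after Corollary~\ref{cor:four} shows that time $D+1$ cannot be achieved with bounded advice.}
\item[(C)] Advice of constant size does not allow election in all feasible graphs, in any time.
\end{enumerate}

In \cite{DP}, the upper bound in (A) is obtained from nested lists of tries, handled by three recursive procedures. We replace this structure by one field element per round (Theorem~\ref{th:min-upper}). Both lower bounds in (A) follow from the stronger bound $\Omega(n+(n\log n)/\phi)$, which holds uniformly for $\phi\leq n/4$ (Theorem~\ref{th:min-lower}).

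The lower bounds in (B) are proved in \cite{DP} by repeatedly merging graphs while maintaining thirteen invariants. We use instead graphs described by words, in which the diameter and the views can be read directly from the word. The proof then reduces to showing that a chain of sets of advice strings grows strictly. It applies to time $D+f(\phi)$ for every nondecreasing $f$ with $f(t)\geq t$, and it matches the upper bound exactly (Theorems~\ref{th:large-upper} and~\ref{th:large-lower}). The same graphs give (C) in a few lines.

No result of \cite{DP} is assumed. The only outside facts we use are Bertrand's postulate and the existence, for every $r$, of a binary word of length $2^r+r-1$ whose factors of length $r$ are all distinct \cite{dB}.

\noindent
{\bf Related work.}
The study of election in anonymous networks goes back to Angluin \cite{An}, who proved impossibility results by means of coverings. Views were introduced in \cite{YK}, and Norris \cite{No} showed that depth $n-1$ suffices to compare them. Unrolling a network only as far as a node can see before it stops is the method of quasi-coverings, see \cite{CGM}.

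Election with advice in anonymous trees was studied in \cite{GMP}. That paper proves, among other things, a lower bound $\Omega(n)$ for short times, and it uses the observation that the outputs of the two ends of a path must together cover this path. In \cite{GoMP}, four formulations of election are compared with respect to the advice needed in minimum time, measured in terms of the maximum degree.

Replacing long objects by short fingerprints is a classical technique \cite{CW,KR}. It has been applied to the rounds of color refinement, a process analogous to (\ref{eq:view}), in \cite{Aa,CGWS}. Our Theorem~\ref{th:min-upper} is an application of this idea, with the oracle's choice taking the place of randomness.

The closest work is \cite{DP} itself, which contains the only earlier proofs of (A) and (B) known to us. We keep several of its ideas: giving the nodes a spanning tree with labels that they can compute, hiding ports from nodes placed at the ends of long pendant paths, using disjoint ranges of degrees to keep views apart, and making two distant nodes stop too early by copying parts of smaller graphs, such as unrolled rings. Lemma~\ref{lem:generic} and its use with a rounded value of $\phi$ are also due to \cite{DP}; we include the short proof for completeness.

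\section{Preliminaries}

Logarithms are binary. A {\em factor} of a word is a block of consecutive letters.

By (\ref{eq:view}), the view $\cB^t(v)$ determines the views of $v$ at all smaller depths. It also allows us to follow any walk of length $s\leq t$ from $v$, reading the ports on the way and the view at depth $t-s$ of the last node.

The election index is indeed the least time of election given a map. After $\phi$ rounds, each node can find itself on the map. At any earlier time, two nodes have equal views and would give equal outputs. This is impossible, since tracing a code backwards from the leader determines the starting node.

\begin{proposition}[cf.\ \cite{No}]\label{prop:index}
Every feasible $n$-node graph satisfies $1\leq\phi<n$.
\end{proposition}

\begin{proof}
Some two nodes have equal degrees, so $\phi\geq 1$. The partition of the nodes by $\cB^{t+1}$ refines the partition by $\cB^t$. If these two partitions coincide then, by (\ref{eq:view}), so do all later ones. Hence the number of classes increases at each step until it reaches $n$.
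\end{proof}

\section{Election in minimum time}

We begin with the upper bound. If the nodes could compute distinct labels of $O(\log n)$ bits, the oracle could give them a spanning tree with these labels. Views at depth $\phi$ are distinct but too long. We therefore run the recursion (\ref{eq:view}) and compress the result after every round, in a way that the oracle has checked to be free of collisions.

Let $\rho$ be a prime with $n^3<\rho<2n^3$. Given $x_1,\dots,x_\phi\in\F_\rho$, define labels $h_t(v)\in\F_\rho$ by $h_0(v)=d$ and $h_t(v)=Q_{t,v}(x_t)$, where, in the notation of (\ref{eq:view}),
\[
Q_{t,v}(X)=X^{2d}+\sum_{j=0}^{d-1}\big(q_jX^{2j}+h_{t-1}(v_j)X^{2j+1}\big)\in\F_\rho[X].
\]
The advice consists of $\phi$, $\rho$, the elements $x_1,\dots,x_\phi$, and a rooted spanning tree. The tree is given by listing, for each node other than the root, its label $h_\phi$, the label $h_\phi$ of its parent, and the two ports of the edge between them. Node $v$ executes Algorithm~\ref{alg:hash}.

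\begin{algorithm}
\caption{{\tt HashElect}\label{alg:hash}}
{\bf for} $t=1$ {\bf to} $\phi$ {\bf do}\\
\hspace*{1cm}through each port $j$, send $(j,h_{t-1}(v))$ and receive $(q_j,h_{t-1}(v_j))$\\
\hspace*{1cm}$h_t(v)\leftarrow Q_{t,v}(x_t)$\\
{\bf output} the code of the path in the tree from the node labeled $h_\phi(v)$ to the root
\end{algorithm}

\begin{theorem}\label{th:min-upper}
For every $n$-node graph with election index $\phi$, there is advice of size $O(n\log n)$ with which Algorithm {\tt HashElect} elects a leader in time $\phi$.
\end{theorem}

\begin{proof}
We choose $x_1,\dots,x_\phi$ in turn so that, for all nodes $u$ and $v$,
\[
h_t(u)=h_t(v)\iff\cB^t(u)=\cB^t(v).
\]
This is true for $t=0$. Suppose that it is true for $t-1$. The polynomial $Q_{t,v}$ encodes the list of pairs $(q_j,h_{t-1}(v_j))$, so by (\ref{eq:view}) we have $Q_{t,u}=Q_{t,v}$ exactly when $\cB^t(u)=\cB^t(v)$. Two distinct polynomials of degree less than $2n$ agree at fewer than $2n$ points. Since $2n\binom n2<\rho$, there is a point $x_t\in\F_\rho$ at which no two distinct polynomials $Q_{t,u},Q_{t,v}$ agree. This completes the induction.

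The labels $h_\phi(v)$ are thus pairwise distinct, so every node finds itself in the tree and outputs a simple path to the root. By Proposition~\ref{prop:index}, the advice is a list of at most $5n$ integers smaller than $2n^3$, which can be coded with $O(n\log n)$ bits.
\end{proof}

We turn to the lower bound. The idea is to place some nodes so far from the rest of the graph that they see almost nothing of it. All the ports that they output must then come from the advice.

A {\em tail} is a pendant path of length $\phi$ attached to a node of degree at least 3, its {\em base}. The other $\phi$ nodes of the path are {\em tail nodes}, and the last of them is the {\em tip}. At each tail node, port 0 leads towards the base. Thus the view at depth $\phi$ of a tail node shows its distance to the base, the degree of the base, and the port of the tail at the base. For a tip, this view depends on nothing else. At depth $\phi-1$ all tips have the same view, so a graph with two tails cannot have election index smaller than $\phi$.

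\begin{theorem}\label{th:min-lower}
Let $n$ be sufficiently large, and let $1\leq\phi\leq n/4$. Every algorithm that elects a leader in time $\phi$ in all $n$-node graphs with election index $\phi$ needs, in one of them, advice of size $\Omega(n+(n\log n)/\phi)$. The implied constant is absolute.
\end{theorem}

\begin{proof}
We distinguish two cases, according to which of the two terms is larger.

\medskip\noindent
Case 1. $\phi\leq\log n$.

Let $k=\lfloor n/(\phi+2)\rfloor$. Take a complete bipartite graph with sides $\{u_0,\dots,u_{k-1}\}$ and $Z$, where $|Z|=n-k(\phi+1)\geq k$. Attach a tail to each $u_i$ at port $i$, and fix the other ports of $u_i$ in any way. For a permutation $\pi$ of $\{0,\dots,k-1\}$, let $G_\pi$ be the $n$-node graph in which, at every node of $Z$, the edge to $u_i$ has port $\pi(i)$.

Tail nodes, nodes of $Z$ and nodes $u_i$ are told apart by their degrees. A tail node is identified by its distance to the base and the port at the base. The node $u_i$ is identified by its port leading to a tail. The nodes of $Z$ all have the same neighbor behind port 0, and they enter it by different ports. Hence $G_\pi$ has election index $\phi$.

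Suppose that $G_\pi$ and $G_{\pi'}$ get the same advice. Then each tip gives the same output in both graphs. For all $i$ but at most one, the leader of $G_\pi$ is neither $u_i$ nor a node of its tail, so the output of the $i$th tip codes more than $\phi$ edges. The $(\phi+1)$th edge of a simple path from this tip enters $Z$ by port $\pi(i)$ in $G_\pi$, and by port $\pi'(i)$ in $G_{\pi'}$. Thus $\pi$ and $\pi'$ agree in at least $k-1$ places, and so $\pi=\pi'$. Consequently there are $k!$ different advice strings, and one of them has length $\Omega(k\log k)=\Omega((n\log n)/\phi)$.

\medskip\noindent
Case 2. $\phi>\log n$.

Let $m=\lfloor n/20\rfloor$ and $r=\lceil\log m\rceil<\phi$. Take a binary word $b_1\dots b_m$ whose factors of length $r$ are distinct. Start with a path $u_0,\dots,u_m$, called the {\em spine}, with a tail at each end. For $1\leq i\leq m$, add leaves at $u_i$ until its degree is $3+3b_i+(i\bmod 3)\leq 8$. This uses at most $1+7m+2\phi\leq n-7$ nodes. Add the remaining nodes as leaves at $u_0$, which becomes the only node of degree above 8. At each $u_i$ with $0<i<m$, give the two spine edges ports 0 and 1, in either order. Fix all other ports. We obtain $2^{m-1}$ port numberings of one $n$-node tree.

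The spine consists of the nodes of degree at least 3, and $\cB^r(u_i)$ determines $i$. Indeed, if $i\leq r$, this view shows the distance to $u_0$. Otherwise, the degrees modulo 3 show in which direction the indices decrease, and the degrees in this direction give the factor $b_{i-r+1}\dots b_i$. An added leaf is identified by the view at depth $r$ of its neighbor and the port at this neighbor. A tail node is identified by its distance to the base and the degree of the base. Hence all these graphs have election index $\phi$.

Suppose that two of them get the same advice, so that each tip gives the same output in both. Follow this output in the two graphs simultaneously. Whenever it enters a node $u_i$ with $0<i<m$, it specifies the port of one spine edge at $u_i$. The two numberings therefore agree at $u_i$, and the two paths continue together. The paths from the two tips to the leader cover the spine, so the numberings are equal. Consequently there are $2^{m-1}$ different advice strings, and one of them has length $\Omega(n)$.
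\end{proof}

\section{Election in large time}

In this section the allowed time is $D+f(\phi)$, where $f$ is any nondecreasing function from positive integers to positive integers with $f(t)\geq t$. Put
\[
t_0=1,\qquad t_{i+1}=f(t_i),\qquad N_f(\alpha)=|\{i\geq 0:\ t_i\leq\alpha\}|.
\]
The value $N_f(\alpha)$ may be infinite. We show that it is exactly the number of different advice strings needed for the graphs with election index at most $\alpha$.

For the upper bound, the nodes are told an integer $x\geq\phi$. They treat views at depth $x$ as names, and collect names until no new one appears. For a node $u$, let $S_j$ be the set of views $\cB^x(v)$ of the nodes $v$ at distance at most $j$ from $u$. Node $u$ can compute $S_j$ from $\cB^{x+j}(u)$, and it executes Algorithm~\ref{alg:collect}, which is Algorithm {\tt Generic} of \cite{DP}.

\begin{algorithm}
\caption{{\tt Generic}$(x)$\label{alg:collect}}
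{\bf for} $j=0,1,2,\dots$ learn $\cB^{x+j+1}(u)$ {\bf until} $S_{j+1}=S_j$\\
{\bf output} the code of a shortest walk to the node whose view is lexicographically first in $S_j$
\end{algorithm}

\begin{lemma}[\cite{DP}]\label{lem:generic}
If $x\geq\phi$, then Algorithm {\tt Generic}$(x)$ elects a leader in time at most $D+x+1$.
\end{lemma}

\begin{proof}
Views at depth $x$ are distinct. Hence $S_{j+1}=S_j$ holds exactly when no node is at distance $j+1$ from $u$, that is, when $S_j$ contains the views of all nodes. This first happens for some $j\leq D$. All nodes then choose the same leader, and a shortest walk is a simple path.
\end{proof}

\begin{theorem}\label{th:large-upper}
There is an algorithm that elects a leader in time at most $D+f(\phi)$ in every feasible graph with $N_f(\phi)<\infty$, using the integer $N_f(\phi)-1$ as advice. In particular, if $N_f(\alpha)$ is finite, then $N_f(\alpha)$ advice strings suffice for all graphs with $\phi\leq\alpha$.
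\end{theorem}

\begin{proof}
The advice is the index $i$ with $t_i\leq\phi<t_{i+1}$. The nodes run {\tt Generic}$(t_{i+1}-1)$, which takes time at most $D+t_{i+1}=D+f(t_i)\leq D+f(\phi)$.
\end{proof}

We now describe the idea of the lower bound. We write a word around a ring, in such a way that the view of a node amounts to the letters near it. The election index then measures the length of repeated factors. In time $D+f(t)$, a node reads the whole ring and about $2f(t)$ letters more, and then it must stop. The word it has read contains only short repetitions, so it can be planted in a larger ring of election index at most $f(t)$. Two such words, planted far apart, force the oracle to use a new advice string.

Let $w=a_0\dots a_{m-1}$ be a word whose letters are positive integers, with $m\geq 5$ odd. Indices of letters are taken modulo $m$. The {\em thick ring} $R(w)$ has $m$ layers, and layer $i$ consists of the nodes $(i,j)$ with $0\leq j<a_i$. Two nodes are adjacent if they lie in cyclically consecutive layers. At a node of layer $i$, the edge to $(i+1,j)$ has port $j$, and the edge to $(i-1,j)$ has port $a_{i+1}+j$. The diameter of $R(w)$ is $(m-1)/2$. For $t\geq 1$, the {\em $t$-window} of layer $i$ is the word
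\[
W_t(i)=a_{i-t-1}\dots a_i\dots a_{i+t+1}
\]
of length $2t+3$. It may wrap around the ring.

\begin{lemma}\label{lem:window}
For $t\geq 1$, the view at depth $t$ of a node $(i,j)$ and the pair $(j,W_t(i))$ determine each other, by a rule independent of $w$. In particular, if the $m$ windows $W_t(i)$ are distinct, then $R(w)$ has election index at most $t$.
\end{lemma}

\begin{proof}
The view of $(i,j)$ at depth 1 consists of $a_{i+1}$ copies of the pair $(a_{i+2}+j,\ a_i+a_{i+2})$, followed by $a_{i-1}$ copies of the different pair $(j,\ a_{i-2}+a_i)$. It depends only on $j$ and $W_1(i)$, and from it we recover in turn $a_{i+1}$, $a_{i-1}$, $j$, $a_{i+2}$, $a_i$ and $a_{i-2}$. The view at depth $t+1$ amounts to the view at depth 1 together with the views at depth $t$ of the neighbors, in the order of ports. By induction, these add exactly the windows $W_t(i+1)$ and $W_t(i-1)$, which together form $W_{t+1}(i)$.
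\end{proof}

Fix an algorithm $\cA$. We say that a word $z$ of length $2T+3$, where $T\geq 1$, {\em stops} the string $\sigma$ if a node $(i,0)$ of a thick ring with $W_T(i)=z$, executing $\cA$ with advice $\sigma$, gives its output within $T$ rounds. By Lemma~\ref{lem:window}, both this property and the output depend only on $z$ and $\sigma$, and not on the rest of the ring.

\begin{lemma}\label{lem:glue}
Let $K$ be a finite set of strings. For each $\sigma\in K$, choose two words (possibly equal) that stop $\sigma$. Form a word $w$ of odd length by writing these $2|K|$ words one after another, with at least $L$ further letters, called fillers, before, between and after them. If $L\geq 5$ is large enough, then $\cA$ fails in $R(w)$ with every advice from $K$.
\end{lemma}

\begin{proof}
Take $L$ larger than the total length of the $2|K|$ outputs associated with the chosen words. Let the advice be $\sigma\in K$, and consider the nodes $(i,0)$ at the centers of the two words chosen for $\sigma$. They are at distance more than $L$ from each other, while their outputs code fewer than $L$ edges in total. So their paths cannot end at the same node.
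\end{proof}

\begin{theorem}\label{th:large-lower}
Every algorithm that elects a leader in time at most $D+f(\phi)$ in all graphs with $\phi\leq\alpha$ uses at least $N_f(\alpha)$ different advice strings in these graphs.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of strings used by such an algorithm $\cA$ in these graphs. We may assume that $\Sigma$ is finite. Call a word {\em $t$-simple} if no factor of length $2t+3$ occurs in it twice. Let $K_t$ be the set of those $\sigma\in\Sigma$ which, for every $M$, are stopped by some $t$-simple word with all letters larger than $M$. A $t$-simple word is also $(t+1)$-simple, so $K_1\subseteq K_2\subseteq\dots\subseteq\Sigma$.

\begin{claim}\label{cl:grow}
For every $1\leq t\leq\alpha$, some string belongs to $K_{f(t)}$ but not to $K_t$.
\end{claim}

Fix $M$. For each $\sigma\in K_t$, choose two $t$-simple words that stop $\sigma$. By the definition of $K_t$, we can choose these words one at a time, each with letters larger than $M$ and than all letters used before. Form $w$ as in Lemma~\ref{lem:glue}, using fillers that are larger than $M$ and occur only once in $w$. (If $K_t$ is empty, $w$ consists of fillers only.) Let $m$ be the length of $w$.

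The $m$ windows $W_t(i)$ of $R(w)$ are distinct. Indeed, a window containing a filler is located by this filler. Any other window lies inside one of the chosen words; its letters tell which one, and it occurs there only once. By Lemma~\ref{lem:window}, the election index of $R(w)$ is at most $t\leq\alpha$. So $\cA$ succeeds in $R(w)$ with some advice $\sigma_M\in\Sigma$, within $T=(m-1)/2+f(t)$ rounds. By Lemma~\ref{lem:glue}, $\sigma_M\notin K_t$.

The word $z=W_T(0)$ stops $\sigma_M$, and its length is $m+2f(t)+2$. Its factors of length $2f(t)+3$ are therefore the windows $W_{f(t)}(i)$ for exactly $m$ consecutive values of $i$. They are distinct, because their central parts $W_t(i)$ are distinct. Thus $\sigma_M$ is stopped by an $f(t)$-simple word with all letters larger than $M$. As $\Sigma$ is finite, one string is equal to $\sigma_M$ for infinitely many $M$. This string is in $K_{f(t)}\setminus K_t$, which proves the claim.

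By the claim, $K_{t_i}\subsetneq K_{t_{i+1}}$ whenever $t_i\leq\alpha$. Hence $|\Sigma|\geq N_f(\alpha)$.
\end{proof}

It remains to compute $N_f$ for the four times in statement (B).

\begin{corollary}\label{cor:four}
Let $c>1$ be an integer constant. The optimal size of advice for election in all graphs with election index $\phi\leq\alpha$ is
\begin{enumerate}
\item $\Theta(\log\alpha)$ for time $D+\phi+c$;
\item $\Theta(\log\log\alpha)$ for time $D+c\phi$;
\item $\Theta(\log\log\log\alpha)$ for time $D+\max(\phi^c,2)$;
\item $\Theta(\log(\log^*\alpha))$ for time $D+c^\phi$.
\end{enumerate}
Each upper bound is achieved by an algorithm independent of $\alpha$, and holds in every feasible graph with $\alpha$ replaced by $\phi$.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:large-upper} and~\ref{th:large-lower}, the optimal size is $\log N_f(\alpha)+O(1)$, and the algorithm of Theorem~\ref{th:large-upper} uses $\log N_f(\phi)+O(1)$ bits. In the four cases, the term $t_i$, for $i\geq1$, is equal to $1+ci$, to $c^i$, to $2^{c^{i-1}}$, and to a tower of $i$ copies of $c$. Accordingly, $N_f(\alpha)$ is $\Theta(\alpha)$, $\Theta(\log\alpha)$, $\Theta(\log\log\alpha)$ and $\Theta(\log^*\alpha)$.
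\end{proof}

{\bf Remark.} If $f(1)=1$, then $N_f(1)$ is infinite. By Theorem~\ref{th:large-lower}, advice of bounded size does not allow election in time $D+1$ in all graphs with election index 1. This shows that the maximum in part 3, which matters only for $\phi=1$, cannot be dropped from the upper bound. (The lower bound of part 3 holds a fortiori for time $D+\phi^c$.) It also gives a negative answer to the question, raised after Theorem 4.1 of \cite{DP}, whether $O(\log\phi)$ bits suffice for time $D+\phi$: no function of $\phi$ bounds the size of advice for this time.

\medskip
Finally, we remove the time limit and prove statement (C).

\begin{proposition}\label{prop:constant}
Every algorithm that elects a leader in all feasible graphs uses infinitely many different advice strings.
\end{proposition}

\begin{proof}
Suppose that it uses finitely many, and let $K$ be the set of those that are stopped by some word. Form $w$ as in Lemma~\ref{lem:glue}, with fillers that occur only once. Every sufficiently long window contains a filler and is located by it, so $R(w)$ is feasible. By Lemma~\ref{lem:glue}, its advice is not in $K$. But election in $R(w)$ ends within some time $T\geq1$, so the word $W_T(0)$ stops this advice, a contradiction.
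\end{proof}

\section{Conclusion}

We obtained the tradeoffs of Dieudonn\'e and Pelc from fingerprints, pendant paths and repetitions in words. For time $D+f(\phi)$, the proof shows that telling the nodes a rounded value of $\phi$ is optimal even in the exact number of advice strings. For time $\phi$, the optimal size of advice is $\Theta(n\log n)$ when $\phi$ is constant. When $\phi$ grows, a gap of at most a logarithmic factor remains, and we do not know whether $O(n+(n\log n)/\phi)$ bits always suffice. The problem posed in \cite{DP} for times strictly between $\phi$ and $D+\phi$ is not settled by our arguments.

\end{document}
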